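# The theory of Dedekind cuts of ordered abelian groups is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the theory of ordered abelian groups remains decidable when one may quantify over all Dedekind cuts, or equivalently over all convex subsets. This extends Gurevich's theorem, which allows quantification over convex subgroups. We give a natural axiomatisation, classify the structures up to elementary equivalence, and show that they are NIP. We answer all four questions posed in the conclusion of Fornasiero and Mamino's paper on the arithmetic of cuts. We also obtain decidability results for henselian fields with quantification over ideals. In contrast, the theory of real closed fields with quantification over cuts is undecidable.

## 1. Introduction

All groups are abelian, all orders are linear, and $\mathfrak c=2^{\aleph_0}$. A *cut* of an ordered group $G$ is an initial segment, possibly $\emptyset$ or $G$. Let $\check G$ be the set of cuts, and $(G,\check G)$ the two-sorted structure with membership.

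Fornasiero and Mamino [FM] equip $\check G$ with inclusion, addition of sets, the neutral element $(-\infty,0]$, and $-\Lambda=\{g:-g\notin\Lambda\}$. This makes $\check G$ a *dom*: an ordered commutative monoid with an order-reversing involution $-$ such that $-0\le0$, nothing lies strictly between $-0$ and $0$, and
$$x+y\le-0\iff x\le-y.$$
The units (invertible elements) of $\check G$ are the cuts $(-\infty,g]$. So the dom $\check G$ and the structure $(G,\check G)$ are uniformly bi-interpretable.

The main theorem of [FM] determines the universal theory of the doms $\check G$. That paper ends with four questions.

1. Does the full first-order theory of cuts have a nice axiomatisation?
2. What is the model completion of the theory of doms, if it exists?
3. Is the universal theory of doms decidable?
4. Is the theory of cuts decidable?

### Previous results

Gurevich proved that the theory of ordered groups is decidable [G1], and that it remains so with quantifiers over convex *subgroups* [G2]. Gurevich and Schmitt proved that ordered groups are NIP [GS]. See [CH] for relative quantifier elimination and [HLT] for recent transfer principles. Tressl [T] studied o-minimal structures expanded by a cut, and the Kuhlmanns [KK] solved equations between cuts and between ideals of valuation rings.

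Doms are the odd and even involutive residuated chains of Jenei [J1]. He showed that they fail amalgamation [J2], which excludes a model completion but not a model companion. The full theory of doms is undecidable, as noted in [FM]. To my knowledge, Questions 1 and 4 have remained open.

### New results

Let CUT be the following theory of two-sorted structures $(G,\mathcal S)$. It says that $G$ is an ordered group, that $\mathcal S$ is a set of cuts of $G$, and that every cut definable with parameters in $(G,\mathcal S)$ belongs to $\mathcal S$.

**Theorem A.** *The common theory of the structures $(G,\check G)$ is decidable and is axiomatised by CUT. The common theory of the doms $\check G$ is axiomatised by the dom axioms together with the following:*

- *$-0<0$;*
- *whenever $x<y$, there is a unit $g$ with $x<g\le y$;*
- *every definable set has a supremum.*

The *invariance group* of a cut $\Lambda$ is the convex subgroup $\{g:g+\Lambda=\Lambda\}$. Call a convex subgroup $H$ *discrete* if $G/H$ has a least positive element. Suppose $H$ is not discrete. Then the cuts $\Lambda$ with invariance group $H$ for which $\Lambda/H$ has no greatest element form a group under addition. This is the Cauchy completion $\widehat{G/H}$. Put
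$$E_H=\widehat{G/H}\,\big/\,(G/H).$$
For discrete $H$, put $E_H=\mathbb R/\mathbb Z$.

The *spine* $\mathrm{Sp}(G)$ is the chain of all convex subgroups, with a predicate for the discrete ones and a predicate $\{H:E_H\models\theta\}$ for each sentence $\theta$ of group theory.

**Theorem B.** *We have $\check G\equiv\check G'$ if and only if $\mathrm{Sp}(G)\equiv\mathrm{Sp}(G')$. Every structure $(G,\check G)$ is NIP.*

Cuts express strictly more than convex subgroups. For example, $\mathbb Q$ and $\mathbb R$ are equivalent in the language of [G2], but their groups $E_0$ are $\mathbb R/\mathbb Q$ and $0$.

**Theorem C.** *The universal theory of doms is decidable. The theory of doms has no model companion.*

**Theorem D.**

1. *Let $\mathcal K$ be a class of fields of characteristic $0$ with decidable theory. The theory of henselian valued fields $(K,\mathcal O)$ with residue field in $\mathcal K$, with quantifiers over all $\mathcal O$-submodules of $K$, is decidable.*
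2. *The theory of the real closed Hahn fields $\mathbb R((\Gamma))$, with quantifiers over all cuts, is decidable.*
3. *The theory of all real closed fields, with quantifiers over all cuts, is undecidable.*

### Method

We place $G$ in a divisible group $V$ that represents all its cuts, and study $V/G$ as a valued group. Congruence conditions on $G$ then become valuation conditions on $V/G$. A Chinese remainder argument eliminates quantifiers (§2), and the theory reduces to the spine (§§3–4). We then construct groups with prescribed spines (§5) and decide which sentences about spines are satisfiable (§6). The theorems of Gurevich and Schmitt are not used.

## 2. Pairs and quantifier elimination

Let $I$ be a chain with least element $\bot$, and put $I^+=I\setminus\{\bot\}$. A *valued group* over $I$ is a group $D$ with a map $w:D\to I$ such that
$$w(d)=\bot\iff d=0,\qquad w(d-d')\le\max(w(d),w(d')).$$
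Thus small values mean small elements. Define the subgroups $D_{\le i}$ and $D_{<i}$ in the obvious way, with $D_{<\bot}=0$.

The *rib* at level $i$ is $D_{\le i}/D_{<i}$. We regard its elements as cosets, labelled by their level. The *leading term* $\operatorname{lt}d$ is the class of $d$ at level $w(d)$. An extension over $I$ is *immediate* if it induces isomorphisms on all ribs.

A **pair** $\mathcal P$ is a surjective homomorphism $f:(V,v)\to(D,w)$ between valued groups over $I$ such that:

- $V$ is a divisible ordered group, and $|x|\le|y|$ implies $v(x)\le v(y)$;
- $f(V_{<k})=D_{<k}$ for all $k$.

Write $G=\ker f$ and $w(x)=w(fx)$. For $k\in I^+$ we have
$$w(x)<k\iff x\in G+V_{<k}.\tag{1}$$
In particular $w(x)\le v(x)$. Let $R_i$ and $E_i$ be the ribs of $V$ and $D$, and let $\rho_i:R_i\to E_i$ be induced by $f$. Its kernel $A_i$ is the image of $G\cap V_{\le i}$.

The structure $\operatorname{gr}\mathcal P$ has sorts $I$, $\bigsqcup R_i$ and $\bigsqcup E_i$. It carries the order of $I$, the level maps, and at each level the structure $(R_i,+,<;E_i,+;\rho_i)$. We view $\mathcal P$ as a first-order structure that includes these sorts and both maps $\operatorname{lt}$.

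**Lemma 2.1.** *Finitely many cosets of subgroups of the form $V_{<i}+cG$, with $i\in I$ and $c\in\mathbb Q$, have a common point if any two of them do.*

*Proof.* For any subgroup $A$ of a $\mathbb Q$-vector space, the map $c\mathbb Z\mapsto cA$ preserves sums and intersections. To see this, scale to coprime integers and use Bézout's identity. Moreover, the cyclic subgroups of $\mathbb Q$ form a distributive lattice.

Let the cosets be $a_\nu+N_\nu$ for $\nu\le m$, where $N_\nu=V_{<i_\nu}+c_\nu G$ and $i_m$ is maximal. Put $c\mathbb Z=\bigcap_{\nu<m}c_\nu\mathbb Z$. Applying the preceding remarks to the image of $G$ in $V/V_{<i_m}$ gives
$$\bigcap_{\nu<m}(N_\nu+N_m)=cG+N_m\subseteq\Big(\bigcap_{\nu<m}N_\nu\Big)+N_m.$$
By induction, some $x$ lies in the first $m-1$ cosets. By hypothesis, $x-a_m$ lies in the left side. Write $x-a_m=y+z$ with $y\in\bigcap_{\nu<m}N_\nu$ and $z\in N_m$. Then $x-y$ lies in all the cosets. ∎

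**Theorem 2.2.** *Let $\mathcal P,\mathcal P'$ be pairs, $U\subseteq V$ a $\mathbb Q$-subspace, $\sigma:U\to V'$ a linear map, and $\tau$ a partial elementary map from $\operatorname{gr}\mathcal P$ to $\operatorname{gr}\mathcal P'$. Suppose that*
$$\tau(\operatorname{lt}u)=\operatorname{lt}\sigma u,\qquad\tau(\operatorname{lt}fu)=\operatorname{lt}f'\sigma u\qquad(u\in U).$$
*Then $\sigma\cup\tau$ is elementary.*

By compactness, every formula in $V$-variables $\bar x$ and gr-variables is therefore equivalent to a formula of $\operatorname{gr}\mathcal P$ applied to those gr-variables and to terms $\operatorname{lt}t(\bar x)$ and $\operatorname{lt}ft(\bar x)$, with $t$ a $\mathbb Q$-linear form.

*Proof.* We may assume that both pairs are $\aleph_1$-saturated and that $\sigma,\tau$ are countable. Leading terms detect signs and vanishing. So $\sigma$, $\tau$ and $fu\mapsto f'\sigma u$ form a partial isomorphism. We show that these maps form a back-and-forth system. Saturation lets us extend $\tau$. By symmetry and surjectivity of $f$, it remains to add an element $x\in V\setminus U$.

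Extend $\tau$ to all leading terms of elements of $U+\mathbb Qx$ and of $f(U+\mathbb Qx)$. For $q\in\mathbb Q^\times$ and $u\in U$, the element $x$ satisfies two conditions in the unknown $X$:
$$qX+u\in r,\ \text{ where }r=\operatorname{lt}(qx+u);\qquad f(qX+u)\in r,\ \text{ where }r=\operatorname{lt}f(qx+u).$$
We need $x'\in V'$ satisfying all these conditions with $u,r$ replaced by $\sigma u,\tau r$. Then $x\mapsto x'$ extends $\sigma$ as required.

Let $r$ have level $i$. Choose $b\in V$ with $b\in r$ for a condition of the first kind, and with $fb\in r$ for one of the second kind. The solution set is
$$(b-u)/q+V_{<i}+cG,$$
where $c=0$ for the first kind and $c=1/q$ for the second. By saturation and Lemma 2.1, it suffices to show that any two transported conditions have a common solution.

Take two conditions, indexed by $\nu=1,2$. Put
$$j=\max(i_1,i_2),\quad c\mathbb Z=c_1\mathbb Z+c_2\mathbb Z,\quad u=\frac{u_1}{q_1}-\frac{u_2}{q_2},\quad b=\frac{b_1}{q_1}-\frac{b_2}{q_2}.$$
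They have a common solution exactly when $u-b\in V_{<j}+cG$.

If $c=0$, this says that $u$ belongs to the class of $b$ in $R_j$. That class is $r_1/q_1-r_2/q_2$, where terms of level below $j$ count as zero.

If $c\ne0$, it says that $f(u/c)\in f(b/c)+D_{<j}$. The element $f(b_\nu/(q_\nu c))$ lies in $D_{\le i_\nu}$, and its class in $E_{i_\nu}$ is:

- $\rho_{i_\nu}(r_\nu/(q_\nu c))$, for a condition of the first kind;
- $(c_\nu/c)\,r_\nu$, for a condition of the second kind, because $1/(q_\nu c)=c_\nu/c$ is an integer.

In both cases, common solvability is expressed by a formula of $\operatorname{gr}\mathcal P$ in $r_1$, $r_2$ and one of $\operatorname{lt}u$, $\operatorname{lt}f(u/c)$. The same formula works in $\mathcal P'$. It holds in $\mathcal P$ because $x$ is a solution, and $\tau$ preserves it. ∎

## 3. Reduction to the spine

A *jump* is an element of $I^+$ with an immediate successor. Let $J$ be the set of jumps. A pair is **regular** if it satisfies the following two conditions.

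- **(P1)** $I^+$ has a least element and a greatest element $\top$. Every nonempty interval $[i,k)\subseteq I^+$ meets $J$. We have $R_i\ne0$ exactly for $i\in J$.
- **(P2)** For $j\in J$, either $A_j$ is dense in $R_j$, or $A_j$ has a least positive element $1$ and $R_j=A_j+[0,1)$.

Let $Z\subseteq J$ be the set where the second alternative holds. The *spine* $\mathrm{Sp}(\mathcal P)$ is the chain $I^+$ with the predicates $Z$ and $\{i:E_i\models\theta\}$. Regular pairs form a recursively axiomatised class. Note that $E_\top=0$, and that $\rho_j$ is onto for $j\in J$.

**Lemma 3.1.** *In a regular pair, the theory of $(R_i,E_i,\rho_i)$ is determined by $\mathrm{Th}(E_i)$ and by whether $i\in J$ and whether $i\in Z$. If $i\in Z$, then $E_i\equiv\mathbb R/\mathbb Z$. All these structures are NIP.*

*Proof.* Drop the index. Outside $J$ the structure is just an abelian group, which is stable.

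At a point of $Z$, the group $A$ is a $\mathbb Z$-group. Integer and fractional parts interpret the structure in the disjoint union of $(A,+,<)$ and $(R,+,<,1)$. Both have fixed complete NIP theories.

Suppose that $A$ is dense. Between two $\aleph_1$-saturated such structures, consider a linear order embedding $\sigma$ of a countable subspace $U$, together with a countable partial elementary map $\tau:E\to E'$ such that $\tau\rho=\rho'\sigma$ on $U$. Given $x\notin U$, extend $\tau$ to $\rho(U+\mathbb Qx)$. We need $x'$ in the corresponding cut of $\sigma U$ with $\rho'(x'/n)=\tau\rho(x/n)$ for all $n$.

Finitely many of these requirements follow from membership in one nonempty open interval and from the equation for one $n$. That equation defines a coset of the dense group $nA'$. So $x'$ exists, and we have a back-and-forth system.

Consequently every formula is a Boolean combination of linear inequalities and formulas of the group $E$ applied to $E$-variables and terms $\rho t(\bar x)$. Both claims follow. ∎

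**Corollary 3.2.** *Regular pairs with elementarily equivalent spines are elementarily equivalent. From any sentence one can compute a sentence about the spine that is equivalent to it in all regular pairs.*

*Proof.* Use a finite relational language for gr. Fix $n$, and colour each level by the theory of $(R_i,E_i,\rho_i)$ up to quantifier rank $n$. By Lemma 3.1 and compactness, these finitely many colours are uniformly definable in the spine.

In the $n$-round Ehrenfeucht–Fraïssé game on the two structures gr, follow a winning strategy for the coloured chains. Within matched levels, follow winning strategies for the ribs. This gives $\operatorname{gr}\mathcal P\equiv\operatorname{gr}\mathcal P'$. Now apply Theorem 2.2 with $U=0$.

By compactness, every sentence is equivalent to a spine sentence. One is found by enumerating proofs. ∎

**Proposition 3.3.** *Every regular pair is NIP.*

*Proof.* Played with parameters, the same game shows that every formula of gr is a Boolean combination of two kinds of formulas. The first are spine formulas in the levels of the variables. The second say that certain variables have a common level and satisfy a given formula there. Coloured chains are NIP [Si, Appendix A], so Lemma 3.1 shows that gr is NIP.

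Let $(a_n)_{n\le\omega}$ be indiscernible and let $b$ be a tuple. We must show that the truth value of any $\varphi(a_n,b)$ is eventually constant for $n<\omega$. By Theorem 2.2, it is given by a gr-formula in the gr-coordinates of $a_n,b$ and in finitely many terms $\operatorname{lt}(d_n-c)$. Here $d_n$ is a definable function of $a_n$ with values in $V$ or $D$, and $c$ does not depend on $n$. Write $w$ for the relevant valuation.

We claim that, for large $n$, the term $\operatorname{lt}(d_n-c)$ is a fixed function of $\operatorname{lt}(d_n-d_0)$ and $\operatorname{lt}(d_n-d_\omega)$, definable in gr with parameters. We may assume that the $d_n$ are distinct.

The values $w(d_n-d_0)$, $n\ge1$, are constant or strictly monotone. If they eventually differ from $w(d_0-c)$, then the term is eventually $\operatorname{lt}(d_n-d_0)$ or eventually $\operatorname{lt}(d_0-c)$. Otherwise they all equal $w(d_0-c)$, and there are two cases.

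- The terms $\operatorname{lt}(d_n-d_0)$ are pairwise distinct. Then eventually $\operatorname{lt}(d_n-c)=\operatorname{lt}(d_n-d_0)+\operatorname{lt}(d_0-c)$.
- They are all equal. Then $w(d_2-d_1)<w(d_1-d_0)$. By indiscernibility, $w(d_n-d_\omega)$ strictly decreases, and the first argument applies with $d_\omega$ in place of $d_0$.

This proves the claim. For $1\le n<\omega$, the tuples formed by the gr-coordinates of $a_n$ and the terms $\operatorname{lt}(d_n-d_0)$, $\operatorname{lt}(d_n-d_\omega)$ are indiscernible. Since gr is NIP, we are done. ∎

## 4. Representing cuts

For a regular pair, $i\in I^+$ and $x\in V$, put $H_i=G\cap V_{<i}$ and
$$L(x)=\{g\in G:g<x\},\qquad L_i^-(x)=\{g\in G:g<x+V_{<i}\},$$
$$L_i^+(x)=L_i^-(x)\cup\big(G\cap(x+V_{<i})\big).$$
By (1),
$$w(x)\ge i\ \Longrightarrow\ L_i^-(x)=L_i^+(x)=L(x).\tag{2}$$
Let $\mathrm{Cut}(\mathcal P)$ be $G$ together with the family of all the cuts $L_i^\pm(x)$. It is uniformly interpretable in $\mathcal P$.

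A *ball* is a coset of some $V_{<k}$ with $k\in I^+$. A regular pair is **full** if $I^+$ is complete, $R_j\cong\mathbb R$ for every $j\in J$, and every nest of balls has nonempty intersection. In a full pair, $G$ meets every archimedean class of $V$. The maps $i\mapsto V_{<i}$ and $i\mapsto H_i$ then identify $I^+$ with the chains of convex subgroups of $V$ and of $G$.

Every ordered group $G$ is the kernel of a full pair. Indeed, by Hahn's theorem $G$ embeds in the Hahn product $V$ of copies of $\mathbb R$ indexed by its archimedean classes. For $x\ne0$, let $v(x)$ be the largest convex subgroup omitting $x$. Give $D=V/G$ the valuation $w(x+G)=\inf v(x+G)$.

**Lemma 4.1.** *Let $\mathcal P$ be full.*

*(a) If $w(x)\le i$ and $h\in G$ with $h>H_i$, then $g\le x<g+h$ for some $g\in G$. The cuts $L_i^\pm(x)$ with $w(x)\le i$ have invariance group $H_i$.*

*(b) Every cut of $G$ is some $L_i^\pm(x)$ with $w(x)\le i$.*

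*(c) $H_i$ is discrete if and only if $i\in Z$. For $i\notin Z$, the group $G/H_i$ is dense in $W_i=\{x:w(x)\le i\}/V_{<i}$, and $L_i^-$ is an isomorphism $W_i\to\widehat{G/H_i}$.*

*Hence $\mathrm{Cut}(\mathcal P)=(G,\check G)$ and $\mathrm{Sp}(\mathcal P)=\mathrm{Sp}(G)$.*

Part (b) rests on the known description of cuts in Hahn products; compare [KN].

*Proof.* (a) The element $h$ generates a convex subgroup $H_k$ with $k>i$. By (1), $|x-g_0|\le nh$ for some $g_0\in G$ and some $n$. This gives $g$. Both cuts contain $g-h$ and omit $g+2h$, so neither is invariant under $h$. Both are invariant under $H_i$.

(b) Extend the cut to an initial segment $L$ of $V$. We show that $L$ ends at the lower or upper edge of a ball. This is clear if $L$ is $\emptyset$ or $V$. Otherwise the balls meeting both $L$ and its complement form a nonempty nest, and its intersection is a ball $B$.

If $B\subseteq L$, then any $y>B$ lies above some member of the nest, so $y\notin L$. Thus $L$ ends at the upper edge of $B$. The case $B\cap L=\emptyset$ is symmetric.

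Otherwise $B$ is the least ball meeting both sides. It is then a coset of a principal convex subgroup $V_{\le j}$, and $L$ induces a proper cut in $B/V_{<j}\cong\mathbb R$. By completeness of $\mathbb R$, the segment $L$ ends at an edge of a coset of $V_{<j}$.

So the given cut is some $L_i^\pm(x)$. If $w(x)>i$, use (2) to replace $i$ by $w(x)$.

(c) The group $G/H_i$ has a least positive element exactly when $i$ is a jump and $A_i$ is cyclic. Suppose it has none. Every positive element of $V/V_{<i}$ is archimedean equivalent to an element of $G/H_i$, and hence exceeds a positive element of $G/H_i$. With (a), this gives density.

Density makes $L_i^-$ injective. It also makes it additive: if $g<x+y$ in $W_i$, choose $g_1\in G/H_i$ with $g-y<g_1<x$. Parts (a) and (b) identify the image as $\widehat{G/H_i}$. ∎

**Proof of Theorem B.** The spine is uniformly interpretable in $(G,\check G)$. The rest follows from Corollary 3.2, Proposition 3.3 and Lemma 4.1. ∎

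Call a coloured chain *definably complete* if every nonempty subset definable with parameters has a supremum and an infimum.

**Proposition 4.2.** *Every model $(G,\mathcal S)$ of CUT equals $\mathrm{Cut}(\mathcal P)$ for a regular pair $\mathcal P$ with definably complete spine.*

*Proof.* Take a full pair with kernel $G$, ambient group $V^*$ and chain $I^*$. Let $I$ consist of $\bot$ and those $i\in I^*$ for which $H_i$ is definable in $(G,\mathcal S)$. These $H_i$ are exactly the invariance groups of members of $\mathcal S$. They form a uniformly definable family, closed under definable unions and intersections.

For $g\ne0$ there is therefore a largest $j\in I^+$ with $g\notin H_j$, and $j$ is a jump of $I$. Redefine $v(x)=j$ for all $x\in V^*$ archimedean equivalent to $g$. The groups $V^*_{<k}$ with $k\in I$ do not change. Keep $w$ as it is.

By Zorn's lemma, choose a subspace $V$ of $V^*$ containing $G$ that is maximal subject to
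$$L(x)\in\mathcal S\quad\text{for all }x\in V.$$
The divisible hull of $G$ has this property. For $x\in V\setminus G$, the invariance group of $L(x)$ is $H_{w(x)}$, so $w(x)\in I$. Hence $V\to V/G$ is a pair $\mathcal P$ over $I$.

It satisfies (P1), since $g\in H_k\setminus H_i$ gives a jump $v(g)\in[i,k)$. Condition (P2) at $j$ follows from Lemma 4.1(a) if $H_j$ is discrete, and from Lemma 4.1(c) otherwise. For $i\in I^+$ and $x\in V$, each $L_i^\pm(x)$ lies in $\mathcal S$: either (2) applies, or $x$ can be replaced by an element of $G$.

Conversely, let $\Lambda\in\mathcal S$. By Lemma 4.1, $\Lambda=L_i^\pm(x)$ with $x\in V^*$, $w(x)\le i$ and $i\in I$. If $H_i$ is discrete, Lemma 4.1(a) shows that $\Lambda=L_i^+(g)$ for some $g\in G$. If $H_i$ is not discrete, we claim that $x\in V+V^*_{<i}$, which suffices.

Suppose not. Then $\Lambda=L_i^-(x)$, and every $z=mx+y$ with $m$ a positive integer and $y\in V$ has $w(z)\ge i$.

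- If $w(y)=k>i$, choose $g\in G$ with $mx-g\in V^*_{<k}$. By (2), $L(z)=g+L(y)$.
- If $w(y)\le i$, then (2) and Lemma 4.1(c) give $L(z)=\Lambda+\dots+\Lambda+L_i^-(y)$.

In both cases $L(z)\in\mathcal S$. The cuts $L(\pm z/n)$ are definable from $L(z)$. So $V+\mathbb Qx$ contradicts maximality. This proves the claim, and $\mathrm{Cut}(\mathcal P)=(G,\mathcal S)$.

For nondiscrete $H_i$, the claim also identifies the rib $E_i$ of $\mathcal P$ with $(\mathcal S\cap\widehat{G/H_i})/(G/H_i)$. So $\mathrm{Sp}(\mathcal P)$ is interpretable in $(G,\mathcal S)$. It is definably complete because the definable convex subgroups are closed under definable unions and intersections. ∎

## 5. Groups with prescribed spine

Write $E[p]$ for the subgroup of $E$ killed by $p$. Every pair satisfies the following condition for each prime $p$:

> $(*)_p$ If $E_i\ne pE_i$ and $k>i$, then $E_j[p]\ne0$ for some $j$ with $i<j<k$.

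Indeed, let $d$ represent an element of $E_i\setminus pE_i$. Since $D_{<k}$ is divisible, $d=py$ with $w(y)<k$. Necessarily $w(y)>i$, so $\operatorname{lt}y$ has order $p$.

We show that this is essentially the only restriction. A group $E$ is *cotorsion* if $\mathrm{Ext}(S,E)=0$ for all torsion-free $S$. Divisible groups are cotorsion, and the class is closed under extensions.

**Theorem 5.1.** *Let $I^+$ be a complete chain with endpoints, of size at most $\mathfrak c$, with no uncountable descending sequence. Suppose that every nonempty $[i,k)$ contains a jump. Let $Z$ be a set of jumps, and let $E_i$ $(i\in I^+)$ be cotorsion groups of size at most $\mathfrak c$. Suppose that $E_\top=0$, that $E_j=\mathbb R/\mathbb Z$ for $j\in Z$, and that $(*)_p$ holds for all $p$.*

*Then some full pair has these data $I^+$, $Z$ and $(E_i)$.*

We use a variant of Kaplansky's adjunction of pseudo-limits.

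**Lemma 5.2.** *Let $D$ be a valued group, let $k_0>k_1>\cdots$, and let $\varphi_n:Q\to D$ be group homomorphisms with $(\varphi_{n+1}-\varphi_n)(Q)\subseteq D_{<k_n}$. Call $d$ a limit for $q$ if $w(d-\varphi_nq)<k_n$ for all $n$. Let $S\le Q$ consist of the elements having a limit in $D$, and let $h:S\to D$ be a homomorphism choosing limits.*

*Then $D'=(D\oplus Q)/\{(hs,-s):s\in S\}$ has a valuation making it an immediate extension of $D$, in which the image of each $q$ is a limit for $q$. Every element of $D'\setminus D$ has value at least some $k_n$.*

*Proof.* The maps $\pi_n(d+q)=d+\varphi_nq+D_{<k_n}$ are well-defined, compatible homomorphisms $D'\to D/D_{<k_n}$. If they all kill $z=d+q$, then $q\in S$. So $z\in D$, and we keep its value.

Otherwise put $w(z)=w(d+\varphi_nq)$ for any $n$ with $\pi_nz\ne0$. The ultrametric inequality is inherited from $D$ and its quotients, and $D'_{<k_n}=\ker\pi_n$. If $\pi_nz\ne0$, then $z$ and $d+\varphi_nq$ have the same leading term. ∎

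*Proof of Theorem 5.1.* Work in the Hahn product of copies of $\mathbb R$ over $J$. Its unit vectors are written $t_j$, and $v$ is the maximum of the support. Let $Y\supseteq Z$ be the set of $i<\top$ such that $[i,k)$ meets $Z$ for every $k>i$. We treat the levels in $Y$ and outside $Y$ separately.

**Step 1: the levels in $Y$.** For $i\in Y\setminus Z$, choose a strictly decreasing sequence $(j_{i,n})_n$ in $Z$ with infimum $i$. Choose almost disjoint infinite sets $X_e\subseteq\omega$ for $e\in E_i$, and put
$$s_{i,e}=\sum_{n\in X_e}t_{j_{i,n}}.$$
These elements freely generate a group $F_i$. Let $N_i$ be the kernel of the map $F_i\to E_i$ given by $s_{i,e}\mapsto e$. Put
$$V_1=\bigoplus_{j\in Z}\mathbb Rt_j+\sum_i\mathbb QF_i,\qquad G_1=\bigoplus_{j\in Z}\mathbb Zt_j+\sum_iN_i.$$

Write $x\in V_1$ as a finitely supported element plus a finite sum of elements $x_i\in\mathbb QF_i$. For each $i$, the elements $x$ and $x_i$ have the same coefficients on some interval $(i,k)$. If $x_i=\sum q_es_{i,e}$, then each $q_e$ occurs infinitely often among those coefficients. So $x$ determines $x_i$. Also, $x_i\in F_i$ if the coefficients of $x$ above $i$ are integers.

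It follows that
$$x\in G_1+(V_1)_{<k}\iff\begin{cases}\text{the coefficients of $x$ at all $j\ge k$ are integers, and}\\ x_i\in N_i\text{ for all }i\ge k.\end{cases}$$
For the implication from right to left, subtract $\sum_{i\ge k}x_i$. Only finitely many nonzero coefficients remain at levels $\ge k$, and they are integers.

Give $D_1=V_1/G_1$ the valuation $\inf v(x+G_1)$. The displayed equivalence computes its rib at $i$:

- For $i\in Z$, it is $\mathbb R/\mathbb Z$, through the coefficient at $i$.
- For $i\in Y\setminus Z$, it is $F_i/N_i=E_i$, through $x\mapsto x_i$.
- For $i\notin Y$, it is $0$.

**Step 2: the other levels.** Put $E'_i=E_i$ for $i\notin Y$ and $E'_i=0$ for $i\in Y$. If $i\notin Y$ and $i<\top$, then some nonempty $[i,k)$ misses $Z$, and hence misses $Y$. So $(E_i')$ satisfies every $(*)_p$.

We construct a valued group $D_2$ of size at most $\mathfrak c$, with ribs $E_i'$, in which every $(D_2)_{<k}$ is divisible. Call a valued group $D$ *neat* if $pD\cap D_{<k}=pD_{<k}$ for all primes $p$ and all $k$. The group $D_0=\bigoplus E'_i$, valued by the maximum of the support, is neat.

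*Claim.* Let $D$ be a neat immediate extension of $D_0$ with $|D/D_0|<\mathfrak c$, and let $d\in D\setminus pD$. Then $D$ has a neat immediate extension $D'$ of index $p$ with $d\in pD'$.

Put $i=\inf\{w(d-py):y\in D\}$. We first find levels $k_n$ strictly decreasing to $i$, and elements $y_n\in D$, such that
$$y_{n+1}-y_n\in D_{<k_n},\qquad d-py_n\in D_{<k_n},\qquad\bigcap_n(y_n+D_{<k_n})=\emptyset.\tag{3}$$

Suppose the infimum is not attained. Take any $k_n$ strictly decreasing to $i$, and $y_n$ satisfying the second condition. By neatness we can successively adjust the $y_n$ by elements of $D[p]$ to obtain the first condition. A point $y$ of the intersection would have $w(d-py)\le i$, so the third condition holds.

Suppose the infimum is attained at $y$. Then $\operatorname{lt}(d-py)\notin pE'_i$. By $(*)_p$ there are levels $k_n$ strictly decreasing to $i$ and nonzero elements $e_n\in E'_{k_n}[p]\subseteq D_0$. For $X\subseteq\omega$, put
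$$y_n^X=y+\sum_{m\in X,\ m\le n}e_m.$$
The first two conditions hold. If the intersections for $X$ and $X'$ contain points differing by an element of $D_0$, then $X\triangle X'$ is finite. There are $\mathfrak c$ subsets of $\omega$ modulo finite sets, and $|D/D_0|<\mathfrak c$. So some $X$ gives an empty intersection. This proves (3).

Apply Lemma 5.2 with $Q=\mathbb Z$, $\varphi_n(1)=y_n$, $S=p\mathbb Z$ and $h(p)=d$. We obtain $D'=D+\mathbb Zz$ with $pz=d$.

To check neatness, let $\ell$ be prime and $\ell a\in D'_{<k}$. If $a\in D+D'_{<k}$, then neatness of $D$ gives $\ell a\in\ell D'_{<k}$. This covers all $k>i$. In the remaining case, $k\le i$ and $a\notin D$. Then $\ell a\in D$, so $\ell=p$. Some integer multiple of $a$ has the form $z-y'$ with $y'\in D$. Thus $d-py'\in D_{<k}$, contrary to the definition of $i$. The claim is proved.

Iterate the claim for $\mathfrak c$ steps, taking unions at limits. Use the usual bookkeeping so that every $(d,p)$ that appears is treated. At stage $\alpha$, the quotient by $D_0$ has size at most $|\alpha|+\aleph_0<\mathfrak c$, so the claim applies. The union $D_2$ is divisible and neat. Hence every $(D_2)_{<k}$ is divisible.

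**Step 3: a regular pair.** Put $V_2=\bigoplus_{j\in J\setminus Z}\mathbb Rt_j$. For each such $j$, the group $(D_2)_{\le j}$ is divisible, because $j$ is a jump. It has size at most $\mathfrak c$, so it is a quotient of $\mathbb R/\mathbb Q$. Let $f_2$ map $\mathbb Rt_j$ onto it and kill $\mathbb Qt_j$.

If $0\ne d\in D_2$ and $w(d)=i<k$, then $i\notin Y$. So $[i,k)$ contains a jump outside $Z$. Hence $f_2((V_2)_{<k})=(D_2)_{<k}$ for all $k$.

The direct sum $V_1\oplus V_2\to D_1\oplus D_2$, with the maximum valuations, is now a regular pair. It has the prescribed $Z$ and $E_i$, and $R_j=\mathbb R$ for $j\in J$.

**Step 4: a full pair.** Consider extensions of this pair over $I$ that are immediate on both groups. Hahn's theorem bounds their cardinalities, and they are closed under unions of chains. Let $f:V\to D$ be a maximal one.

Suppose that a nest of balls has empty intersection. By the hypothesis on $I^+$, we may take it to be $x_n+V_{<k_n}$ with $k_0>k_1>\cdots$. Let $i=\inf k_n$. Lemma 5.2 with $Q=\mathbb Q$, $\varphi_n(q)=qx_n$ and $S=0$ gives an immediate extension $V'=V\oplus\mathbb Qx$. Order it by leading terms.

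Now consider the maps $q\mapsto f(qx_n)$. Let $S\le\mathbb Q$ consist of those $q$ having a limit in $D$. The group
$$\{(q,d):d\text{ is a limit for }q\}$$
maps onto $S$ with kernel $D_{\le i}$. This kernel is cotorsion, because $D_{<i}$ is divisible and $E_i$ is cotorsion. So the surjection splits, and limits can be chosen homomorphically. Lemma 5.2 gives an immediate extension $D'$. Extend $f$ to a surjection $f':V'\to D'$ by sending $qx$ to the image of $q$.

We check that $f'(V'_{<k})=D'_{<k}$. For $k\le i$, neither group has changed. For $k>i$, choose $n$ with $k_n<k$. Every $z=y+qx\in V'$ differs from $y+qx_n\in V$ by an element of $V'_{<k}$ whose image lies in $D'_{<k}$. So the equality follows from the one for $f$.

This contradicts maximality. Hence the pair is full. ∎

## 6. Decidability and axiomatisation

The next lemma uses the method of Läuchli and Leonard [LL]. Compare [G2] and [Do] for complete chains. We include the proof because we need the size restrictions.

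**Lemma 6.1.** *It is decidable whether a sentence about chains with finitely many unary predicates has a definably complete model. If it has one, it has a complete model with endpoints, of size at most $\mathfrak c$, with no uncountable descending sequence.*

*Proof.* Fix $n\ge2$ at least the quantifier rank of the sentence. By the *type* of a coloured chain we mean its theory up to rank $n$. There are finitely many types.

Let $\mathcal T$ be the least class containing the coloured points, written $1$, and closed under
$$X+X',\qquad X\cdot\omega,\qquad1+X\cdot\omega^*,\qquad1+\mathrm{Sh}(X_1,\dots,X_m).$$
In the last operation each $X_\nu$ must have a greatest element, and $\mathrm{Sh}$ is a sum indexed by $\mathbb R$ in which each $X_\nu$ occurs densely.

By induction, members of $\mathcal T$ satisfy the two size restrictions, and their nonempty subsets have infima. So those with a greatest element are complete. The type of the result of each operation is computable from the types of its arguments [FV, LL]. For $\mathrm{Sh}$, only the set of those types matters. Hence we can compute the finite set of types occurring in $\mathcal T$.

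It remains to show that every definably complete chain $C$ has the type of a member of $\mathcal T$. We may take $C$ countable. Call an interval *good* if it has such a type. For $a\le b$, put $a\sim b$ if every nonempty interval $[a',b')$ with $a\le a'<b'\le b$ is good. This gives a definable equivalence relation with convex classes.

Each class contains its supremum $s$. Otherwise, Ramsey's theorem applied to a cofinal sequence shows that every $[a,s)$, with $a$ in the class, has the type of some $X+X'\cdot\omega\in\mathcal T$. Then $a\sim s$ after all. Likewise each class contains its infimum, by the operation $1+X\cdot\omega^*$. So the classes are good closed intervals. No two are adjacent, because singletons are good.

Suppose that there is more than one class. Then $C/{\sim}$ is dense. Choose an open interval of $C/{\sim}$ in which the set of types of classes is minimal. Each of those types occurs densely there. Any $[a,b)$ with endpoints in different classes of this interval has the type of
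$$X+\big(1+\mathrm{Sh}(X_1,\dots,X_m)\big)+X'\in\mathcal T,$$
where $X$ and $X'$ may be absent. So these classes are all equivalent, a contradiction. Hence $C$ is a single class and is good. ∎

We also use Szmielew's theorems [Sz, EF]:

- The theory of abelian groups is decidable.
- Every sentence is effectively equivalent to a Boolean combination of *core sentences*. These are the sentences $nE=0$ and the finite lower bounds on the $\mathbb F_p$-dimensions of $(p^kE)[p]$, $p^kE/p^{k+1}E$ and $(p^kE)[p]/(p^{k+1}E)[p]$.
- Every abelian group is elementarily equivalent to a countable direct sum of groups $\mathbb Z/p^k$, $\mathbb Z(p^\infty)$, $\mathbb Z_{(p)}$ and $\mathbb Q$.

**Proof of Theorem A.** Let $\varphi$ be a sentence about $(G,\mathcal S)$. By Corollary 3.2, compute a spine sentence $\psi$ such that, for all regular pairs,
$$\mathrm{Cut}(\mathcal P)\models\varphi\iff\mathrm{Sp}(\mathcal P)\models\psi.$$
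We may assume that $\psi$ uses only $<$, $Z$ and the predicates for a finite set $\Theta$ of core sentences. Let $\Pi$ be the finite set of primes involved, including those dividing the integers $n$ in sentences $nE=0$. Add to $\Theta$ the sentence $E=0$ and, for $p\in\Pi$, the sentences $E\ne pE$ and $E[p]\ne0$.

Every abelian group agrees on $\Theta$ with a cotorsion group of size at most $\mathfrak c$ that is $p$-divisible for all $p\notin\Pi$. To see this, take an equivalent countable direct sum as above. Replace each summand belonging to a prime outside $\Pi$ by $\mathbb Q$, which does not affect $\Theta$. Then take a nonprincipal ultrapower over $\omega$. It is $\aleph_1$-saturated, hence pure-injective [EF], and hence cotorsion.

Compute a sentence $\chi$ about coloured chains saying the following:

- There are endpoints, every nonempty $[i,k)$ contains a jump, and $Z$ consists of jumps.
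- At each point, the $\Theta$-predicates are those of some abelian group.
- On $Z$ they are those of $\mathbb R/\mathbb Z$, and at $\top$ they are those of $0$.
- $(*)_p$ holds for $p\in\Pi$.

We claim that the following are equivalent.

1. $\varphi$ holds in some $(G,\check G)$.
2. $\varphi$ is consistent with CUT.
3. $\psi\wedge\chi$ has a definably complete model.

The implication 1⇒2 is clear, and 2⇒3 follows from Proposition 4.2.

For 3⇒1, take the model supplied by Lemma 6.1. Put $E_j=\mathbb R/\mathbb Z$ on $Z$. At every other point, choose a cotorsion group as above with the given $\Theta$-predicates. Then $(*)_p$ holds for $p\in\Pi$ by $\chi$, and vacuously for $p\notin\Pi$. Theorem 5.1 gives a full pair whose spine satisfies $\psi$. By Lemma 4.1, its kernel $G$ satisfies $(G,\check G)\models\varphi$.

Condition 3 is decidable by Lemma 6.1. This proves decidability and the axiomatisation by CUT.

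It remains to translate the axioms. Every $\check G$ satisfies the three listed conditions. Conversely, let a dom $M$ satisfy them. Let $G$ be its group of units, with inverses written $\bar g$, and put $L_x=\{g\in G:g\le x\}$. The second condition makes $x\mapsto L_x$ an order embedding.

Since $-0$ is the predecessor of $0$, we have $x+y<0\iff x\le-y$. In particular $g\le-x\iff x<\bar g$, so the embedding preserves minus.

Clearly $L_x+L_y\subseteq L_{x+y}$. If $g\le x+y$, then $-y<x+\bar g$. Choose a unit $h$ with $-y<h\le x+\bar g$. Then $g+h\le x$ and $\bar h\le y$, so $g\in L_x+L_y$. Thus the embedding preserves sums.

Finally, let $L$ be a definable cut of $G$, and let $s$ be its supremum in $M$. If $g\notin L$, then the predecessor $g+(-0)$ of $g$ bounds $L$, so $s<g$. Hence $L=L_s$.

So $(G,\{L_x:x\in M\})$ is a model of CUT. Therefore $M$ satisfies every sentence true in all the doms $\check G$. ∎

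**Remark 6.2.** The theory of $(G,\check G)$ for divisible $G$ is also decidable. For such $G$ we have $Z=\emptyset$, and every $E_i$ is elementarily equivalent to $0$ or $\mathbb Q$. Add these requirements to $\chi$, and use only the groups $0$ and $\mathbb Q$ in Theorem 5.1. The resulting $V/G$ is torsion-free, so $G$ is divisible.

**Proof of Theorem C.** By the main theorem of [FM], every dom embeds in some $\check G$ or in some dom $\widetilde G=G\sqcup\check G$ with the natural order and operations. Both are uniformly interpretable in $(G,\check G)$. So Theorem A decides the universal theory of doms.

Suppose that a model companion exists. Take a model containing a unit $x>0$. An idempotent $e\ge x$ satisfies $e\ge nx$ for all $n$, so no interval $[x,nx)$ contains an idempotent. In a nonprincipal ultrapower $M$, the unit $y=(nx)_n$ exceeds every $nx$, and $[x,y)$ contains no idempotent.

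Embed $M$ in some $\check G$ or $\widetilde G$. In either structure the units form a copy of $G$. The upper edge of the convex subgroup generated by $x$ is an idempotent in $[x,y)$. So $M$ is not existentially closed, a contradiction. ∎

The same proof applies separately to each of the three types of doms in [FM].

## 7. Fields: proof of Theorem D

**(1)** The $\mathcal O$-submodules of $K$ correspond to the final segments of the value group $\Gamma$. For henselian fields of residue characteristic $0$, the Ax–Kochen–Ershov principle remains valid when the value group carries extra structure, including extra sorts ([P]; see [R, Appendix A] for enrichments). So the theory of our structure is determined by the theories of the residue field and of $(\Gamma,\check\Gamma)$.

By compactness and proof search, each sentence is effectively equivalent to a finite disjunction of conjunctions $\alpha\wedge\beta$. Here $\alpha$ concerns the residue field and $\beta$ concerns $(\Gamma,\check\Gamma)$. The fields $k((\Gamma))$ realise all choices of $k$ and $\Gamma$. So satisfiability is decidable by the hypothesis on $\mathcal K$ and Theorem A.

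**(2)** The field $\mathbb R((\Gamma))$ is real closed exactly when $\Gamma$ is divisible, and its order is then definable. By the proof of Lemma 4.1(b), every cut is an edge of a coset of a convex additive subgroup. These subgroups are the $\mathcal O$-submodules. Apply the proof of (1), with Remark 6.2.

**(3)** Let $S$ be an additive submonoid of $\mathbb R$ containing $\mathbb Q$. Put
$$K=\{a\in\mathbb R((t^{\mathbb Q})):\text{the closure of }\operatorname{supp}a\text{ in }\mathbb R\text{ lies in }S\}.$$
The sum of two closed well-ordered subsets of $\mathbb R$ is closed and well-ordered. So $K$ is a ring. It contains all monomials and is closed under truncation.

Any finitely many elements of $K$ of nonnegative valuation are supported in one closed well-ordered submonoid of $S\cap[0,\infty)$. The series supported in that monoid form a subring of $K$ that is complete for the valuation. So geometric series and Newton iterations converge inside $K$. Hence $K$ is a henselian field with residue field $\mathbb R$ and value group $\mathbb Q$, and is therefore real closed.

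With quantifiers over cuts, we can define $\mathcal O$ as the least convex additive subgroup containing $1$. The convex additive subgroups correspond to the cuts of the value group. So we can interpret $(\mathbb R,+,\mathbb Q)$.

For irrational $r$, put $H_r=\{a\in K:\operatorname{val}a>r\}$. We claim that
$$K/H_r\text{ is complete}\iff r\in S.$$
The completion is $\varprojlim_{s<r}K/H_s$. It consists of the series supported below $r$ whose truncations at all $s<r$ lie in $K$. The closure of such a support lies in $S\cup\{r\}$, which proves completeness when $r\in S$. If $r\notin S$, take rationals $q_n$ strictly increasing to $r$. Then $\sum t^{q_n}$ lies in the completion but not in $K/H_r$.

Completeness says that $E_{H_r}=0$, which is expressible using cuts. So the monoid $S/\mathbb Q$ is interpretable in $(K,\check K)$ by formulas independent of $S$.

Given a finite graph, choose reals $b_m$, one for each vertex, that are linearly independent over $\mathbb Q$ together with $1$. Let $S$ be generated by $\mathbb Q$, the elements $2b_m$, and the elements $b_m+b_n$ for the edges $mn$. The irreducible elements of $S/\mathbb Q$ are exactly the classes of the last two kinds of generators.

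The vertices $2b_m$ are the irreducibles $a$ for which $2a$ is not a sum of two distinct irreducibles. Two distinct vertices are adjacent exactly when their sum is divisible by $2$ in $S/\mathbb Q$. Thus every finite graph is interpreted by the same formulas. The theory of finite graphs is hereditarily undecidable [ELTT], which proves (3). ∎
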